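\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\iso}{Iso}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ov}{\overline}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\title[DSRGs from Tatra schemes: an elementary proof]{Directed strongly regular graphs from Tatra schemes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Muzychuk and Ryabov on pairs of nonisomorphic directed strongly regular graphs with automorphism group $\PGaL(2,q)$. The classification of $2$-transitive groups and the computer calculations of the original proof are replaced by a degree bound for one polynomial over $\F_q$.
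\end{abstract}

\maketitle

\section{Introduction}

A digraph on $v$ vertices is a \emph{directed strongly regular graph} (\emph{DSRG}) with parameters $(v,k,t,\lambda,\mu)$ if all its indegrees and outdegrees equal $k$, and the number of walks $\alpha\to\gamma\to\beta$ is $t$ for $\beta=\alpha$, is $\lambda$ for an arc $(\alpha,\beta)$, and is $\mu$ for all other pairs. This notion is due to Duval~\cite{Duv}. Brouwer, Crnkovi\'c, and \v{S}vob~\cite{BCS} found two DSRGs with parameters $(63,11,8,1,2)$. Muzychuk and Ryabov showed that these form the case $(p,q)=(7,8)$ of the following result.

\begin{theo}[{\cite[Theorem~1.1]{MR}}]\label{main1}
Suppose that a prime $p\equiv 3\pmod 4$ and a prime power $q$ satisfy $q-1=p(p-3)/4$. Then there are two nonisomorphic DSRGs with parameters
$$\left((q+1)p,\ q+\frac{p-1}{2},\ q,\ \frac{q-1}{p},\ \frac{q-1}{p}+1\right),$$
each having automorphism group isomorphic to $\PGaL(2,q)$.
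\end{theo}

The digraphs are obtained by merging relations of a \emph{Tatra scheme}, an association scheme described in~\cite{Reich} and~\cite{KhS}. Their parameters are easy to check, and the difficulty lies in finding all their isomorphisms. In~\cite{MR}, this is reduced to the isomorphisms of the scheme by means of the automorphism group of the Paley tournament. The isomorphisms of the scheme are then found from the classification of finite $2$-transitive groups, an analysis of double covers of symmetric groups, and computer calculations for $q\leq 23$.

We prove Theorem~\ref{main1} for the same digraphs with none of these tools, using only basic properties of finite fields. An isomorphism that fixes a triangle induces a permutation $\pi$ of $\F_q$. Put $m=(q-1)/p$. The conjugate by $\pi$ of any affine map turns out to be a polynomial $P$ of degree at most $m$ such that $(P(x)-P(0))^m=cx^m$ on $\F_q$. Since $m^2<q$, this is an identity of polynomials, and $P$ has degree~$1$. Hence $\pi$ normalizes the affine group, which makes it a field automorphism.

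A $k$-regular graph on $v$ vertices is a \emph{divisible design graph} (\emph{DDG}) with parameters $(v,k,\lambda_1,\lambda_2,l,n)$ if its vertices fall into $l$ classes of size $n$ so that two distinct vertices have $\lambda_1$ common neighbors when their classes coincide and $\lambda_2$ when they differ~\cite{HKM}. The second result of~\cite{MR} follows from the same count that gives the parameters in Theorem~\ref{main1}.

\begin{theo}[{\cite[Theorem~1.2]{MR}}]\label{main2}
Suppose that $q$ is a prime power, $n$ divides $q-1$, the number $q(q-1)/n$ is even, and the cyclic group of order $n$ contains an $(n,k,\lambda)$-difference set, which may be trivial. Then there is a DDG with parameters
$$\left(n(q+1),\ kq,\ \lambda q,\ \frac{k^2(q-1)}{n},\ q+1,\ n\right).$$
\end{theo}

Several ingredients come from earlier work, although we prove all of them. Lemma~\ref{affine} is a special case of the theorem of Carlitz~\cite{Car} and McConnel~\cite{McC}. Its proof adapts the polynomial method of Bruen and Levinger~\cite{BL} and Lenstra~\cite{Len} (see also~\cite[Theorem~15.10]{WZ}), which becomes shorter when $m^2<q$. Lenstra also studied permutations that permute the cosets containing the differences, as in Lemma~\ref{field}, and the idea of viewing them as elements of a normalizer is his. Lemma~\ref{count} is part of~\cite[Theorem~3]{Reich}. Ryabov~\cite[Section~4]{Ry}, in a study of separability, observed that a neighborhood in a Tatra scheme carries a cyclotomic scheme. Our contribution is the direct reduction in Proposition~\ref{rigid} and its combination with these ideas.

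The paper is organized as follows. Section~2 contains three lemmas on Paley sets and finite fields. Section~3 defines the relations of a Tatra scheme and proves the key statement on isomorphisms. Theorems~\ref{main1} and~\ref{main2} are proved in Sections~4 and~5. Section~6, which is not needed for these theorems, extends the argument to all nontrivial Tatra schemes.

\vspace{3mm}

\noindent\textbf{Notation.}

\vspace{2mm}

\noindent Throughout, $\F$ is a field of order $q$, and $m,n$ are positive integers with $q-1=mn$. In particular, $m\neq 0$ in $\F$.

\vspace{2mm}

\noindent We put $K=\{x\in\F^*:~x^m=1\}$ and $C=\F^*/K$. These are cyclic groups of orders $m$ and $n$. The identity of $C$ is $e$, the image of $x\in\F^*$ in $C$ is $\ov{x}$, and $\ov{0}=0$.

\vspace{2mm}

\noindent Maps are written on the left. An automorphism of $\F$ acts on $C$ in the natural way and on vectors coordinatewise. A map $x\mapsto ax+b$ with $a\in\F^*$ and $b\in\F$ is called \emph{affine}.

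\section{Preliminaries}

\subsection{Difference sets}
An \emph{$(n,k,\lambda)$-difference set} in $C$ is a $k$-subset $D$ such that each $g\neq e$ equals $h_1h_2^{-1}$ for exactly $\lambda$ pairs $h_1,h_2\in D$. The following lemma is classical~\cite{Pal}.

\begin{lemm}\label{paley}
Let $n=4l+3$ be a prime, $g_0$ a generator of $C$, and $D=\{g_0^{i^2}:~n\nmid i\}$. Then $C$ is the disjoint union of $\{e\}$, $D$, and $D^{-1}$. The number of pairs $h_1,h_2\in D$ with $h_1h_2=g$ is $l$ if $g\in D$ and $l+1$ if $g\in D^{-1}$.
\end{lemm}

\begin{proof}
The first statement holds because $-1$ is not a square modulo $n$. Thus $|D|=2l+1$. The number of pairs $h_1,h_2\in D$ with $h_1h_2^{-1}=g$ does not change if $g$ is replaced by $g^{-1}$ or by $g^{i^2}$, where $n\nmid i$. So it is the same for all $g\neq e$, namely $(2l+1)2l/(4l+2)=l$. Now fix $g\neq e$ and let $h_1$ run over $D$. The element $h_1^{-1}g$ lies in $D^{-1}$ exactly $l$ times, and it equals $e$ once if $g\in D$ and never otherwise. In the remaining cases it lies in $D$.
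\end{proof}

\subsection{Permutations of a finite field}

\begin{lemm}\label{affine}
Let $n\geq 2$ and $m^2<q$. If a permutation $\tau$ of $\F$ and an element $c\in\F^*$ satisfy
\begin{equation}\label{power}
(\tau(x)-\tau(y))^m=c(x-y)^m\quad\text{for all}~x,y\in\F,
\end{equation}
then $\tau$ is affine.
\end{lemm}

\begin{proof}
For $j\geq 1$, the sum $\sum_{z\in\F}z^j$ is $-1$ if $q-1$ divides $j$ and is $0$ otherwise. As $q\geq 3$, the only multiple of $q-1$ among $q-m,\ldots,q$ is $q-1$. So the binomial theorem gives
$$(-1)^m mX=\sum_{z\in\F}z^{q-m}(X-z)^m.$$
Substituting $X=\tau(x)$ and $z=\tau(y)$ and using Eq.~\eqref{power}, we obtain
$$(-1)^m m\,\tau(x)=c\sum_{y\in\F}\tau(y)^{q-m}(x-y)^m.$$
Hence $\tau$ is given by a polynomial $P$ of degree at most $m$. The polynomial $(P(X)-P(0))^m-cX^m$ vanishes on $\F$ by Eq.~\eqref{power} and has degree at most $m^2<q$. Therefore it is zero, and $\deg P=1$.
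\end{proof}

\begin{lemm}\label{field}
Let $n\geq 2$ and $m^2<q$. Suppose that a permutation $\pi$ of $\F$ fixes $0$ and $1$, and that for some $\varphi\in\aut(C)$,
\begin{equation}\label{twist}
\ov{\pi(x)-\pi(y)}=\varphi(\ov{x-y})\quad\text{for all distinct}~x,y\in\F.
\end{equation}
Then $\pi\in\aut(\F)$.
\end{lemm}

\begin{proof}
Given $a\in\F^*$ and $b\in\F$, define a permutation $\tau$ by $\tau(\pi(x))=\pi(ax+b)$. For $x\neq y$, Eq.~\eqref{twist} yields
$$\ov{\tau(\pi(x))-\tau(\pi(y))}=\varphi(\ov{a})\,\varphi(\ov{x-y})=\varphi(\ov{a})\,\ov{\pi(x)-\pi(y)}.$$
So $\tau$ satisfies Eq.~\eqref{power} with $c=w^m$, where $\ov{w}=\varphi(\ov{a})$. By Lemma~\ref{affine}, $\tau$ is affine. Since $\tau(0)=\pi(b)$, there is $a'\in\F^*$ such that
$$\pi(ax+b)=a'\pi(x)+\pi(b)\quad\text{for all}~x\in\F.$$
If $b=0$, then $x=1$ gives $a'=\pi(a)$, so $\pi$ is multiplicative. If $a=1$ and $b\neq 0$, then $\tau$ has no fixed point, which forces $a'=1$. So $\pi$ is additive.
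\end{proof}

\section{Tatra schemes}

\subsection{Construction}
From now on $qm$ is even, that is, $-1\in K$. Following~\cite{Reich}, put
$$\Omega=\{Kv:~v\in\F^2\setminus\{0\}\},\qquad \langle Ku,Kv\rangle=\ov{\det(u,v)}.$$
The group $C$ acts semiregularly on $\Omega$ by $\ov{x}\,Kv=K(xv)$. Its orbits will be called \emph{blocks}. They correspond to the $q+1$ points of the projective line, so $|\Omega|=(q+1)n$. The form $\langle\cdot,\cdot\rangle$ is symmetric because $-1\in K$. It vanishes exactly on the pairs lying in one block, and $\langle g\alpha,\beta\rangle=g\langle\alpha,\beta\rangle$ for $g\in C$. The \emph{Tatra scheme} $\mathcal{X}$ is the partition of $\Omega^2$ into the relations
$$r_g=\{(\alpha,g\alpha):~\alpha\in\Omega\},\qquad s_g=\{(\alpha,\beta):~\langle\alpha,\beta\rangle=g\},\qquad g\in C.$$
For $D\subseteq C$, we write $r_D$ and $s_D$ for the unions of the $r_g$ and of the $s_g$ over $g\in D$. A point has exactly one $s_g$-neighbor in each block other than its own, so $s_g$ has valency $q$.

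\begin{lemm}\label{count}
Let $\alpha,\beta\in\Omega$ and $g,h\in C$. The number of $\gamma\in\Omega$ with $\langle\alpha,\gamma\rangle=g$ and $\langle\gamma,\beta\rangle=h$ is $m$ if $\alpha$ and $\beta$ lie in different blocks, $q$ if $\beta=g^{-1}h\alpha$, and $0$ otherwise.
\end{lemm}

\begin{proof}
Let $\alpha=Ku$ and $\beta=Kv$ lie in different blocks, so that $u,v$ is a basis. For $\gamma=K(xu+yv)$, the conditions read $y\det(u,v)\in g$ and $x\det(u,v)\in h$. They hold for $m^2$ vectors, that is, for $m$ points. If $\beta=g'\alpha$ with $g'\in C$, then $\langle\gamma,\beta\rangle=g'\langle\alpha,\gamma\rangle$. So all $q$ points with $\langle\alpha,\gamma\rangle=g$ are counted when $g'=g^{-1}h$, and none is counted otherwise.
\end{proof}

\subsection{Isomorphisms}
For $T\in\GL(2,q)$ and $\sigma\in\aut(\F)$, let $f_{T,\sigma}$ be the permutation $Kv\mapsto KT\sigma(v)$ of $\Omega$. The definitions give
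\begin{equation}\label{action}
f_{T,\sigma}(r_g)=r_{\sigma(g)},\qquad f_{T,\sigma}(s_g)=s_{\ov{\det T}\,\sigma(g)}.
\end{equation}
Hence the group
$$G=\{f_{T,\sigma}:~\det T\in K,~\sigma\in\aut(\F)\}$$
preserves $s_e$ and permutes the blocks.

\begin{lemm}\label{group}
If $n$ is odd, then $G\cong\PGaL(2,q)$.
\end{lemm}

\begin{proof}
The action on the blocks is a homomorphism $G\to\PGaL(2,q)$. It is onto: every element of $C$ is a square, so every $T\in\GL(2,q)$ has a scalar multiple with determinant in $K$. An element $f_{T,\sigma}$ of the kernel has $\sigma=1$ and $T=xI$ with $x^2\in K$. As $n$ is odd, $x\in K$, and $f_{T,\sigma}$ is the identity.
\end{proof}

\begin{prop}\label{rigid}
Let $n\geq 2$ and $m^2<q$. If a permutation $f$ of $\Omega$ preserves $s_e$ and permutes the blocks, then $f\in G$.
\end{prop}

\begin{proof}
Each point of $\Omega$ is uniquely of the form $[x,g]=gK(x,1)$ or $[\infty,g]=gK(1,0)$, where $x\in\F$ and $g\in C$. In these coordinates,
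\begin{equation}\label{coord}
\langle[x,g],[y,h]\rangle=gh\,\ov{x-y},\qquad\langle[\infty,g],[x,h]\rangle=gh.
\end{equation}

The points $K(1,0)$, $K(0,1)$, $K(1,1)$ form a triangle of the graph $(\Omega,s_e)$, and hence so do their images $Ku$, $Kv$, $Kw$ under $f$. Write $w=xu+yv$. Since $\det(u,v)$, $\det(w,v)$, and $\det(u,w)$ lie in $K$, so do $x$ and $y$. The matrix $T$ with columns $xu$ and $yv$ therefore has determinant in $K$, and $f_{T,1}\in G$ agrees with $f$ on the triangle. Replacing $f$ by $f_{T,1}^{-1}f$, we may assume that $f$ fixes $[\infty,e]$, $[0,e]$, and $[1,e]$.

Now $f$ fixes the block with first coordinate $\infty$. On the other blocks it induces a permutation $\pi$ of $\F$ fixing $0$ and $1$. Define a permutation $\varphi$ of $C$ by $f([\infty,g^{-1}])=[\infty,\varphi(g)^{-1}]$, and note that $\varphi(e)=e$. The $s_e$-neighbors of $[\infty,g^{-1}]$ are the points $[x,g]$ with $x\in\F$, so
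$$f([x,g])=[\pi(x),\varphi(g)].$$
As $f$ preserves $s_e$, Eq.~\eqref{coord} shows that
\begin{equation}\label{edge}
gh\,\ov{x-y}=e\quad\Longrightarrow\quad\varphi(g)\varphi(h)\,\ov{\pi(x)-\pi(y)}=e.
\end{equation}
Given $g,h\in C$, choose $x,y$ with $gh\,\ov{x-y}=e$ and apply Eq.~\eqref{edge} to both $(g,h)$ and $(gh,e)$. This gives $\varphi(g)\varphi(h)=\varphi(gh)$. Thus $\varphi\in\aut(C)$, and Eq.~\eqref{edge} with $g=(\ov{x-y})^{-1}$ and $h=e$ becomes Eq.~\eqref{twist}. By Lemma~\ref{field}, $\pi\in\aut(\F)$. Finally, Eq.~\eqref{twist} with $y=0$ says that $\varphi$ is the automorphism of $C$ induced by $\pi$. Hence $f=f_{I,\pi}\in G$.
\end{proof}

\section{Directed strongly regular graphs}

Let $p$ and $q$ be as in Theorem~\ref{main1}, and take $n=p$. Then $m=(p-3)/4\geq 1$ and $q=4m^2+3m+1$. So $qm$ is even and
\begin{equation}\label{size}
(2m)^2<q<(2m+1)^2.
\end{equation}
Let $D_1$ and $D_2=D_1^{-1}$ be the sets given by Lemma~\ref{paley}, with $l=m$, for two mutually inverse generators of $C$. As in~\cite{MR}, consider the digraphs
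$$\Gamma_i=(\Omega,\ s_e\cup r_{D_i}),\qquad i\in\{1,2\}.$$

\begin{prop}\label{dsrg}
Each $\Gamma_i$ is a DSRG with parameters $((q+1)p,\ q+2m+1,\ q,\ m,\ m+1)$.
\end{prop}

\begin{proof}
Put $D=D_i$. All indegrees and outdegrees equal $q+|D|=q+2m+1$. Arcs of $r_D$ stay inside a block, while arcs of $s_e$ join different blocks. We count the walks $\alpha\to\gamma\to\beta$.

Suppose that $\beta=g\alpha$, where $g\in C$. Then both arcs of a walk are of the same kind. By Lemma~\ref{count}, there are $q$ walks in $s_e$ if $g=e$ and none otherwise. By Lemma~\ref{paley}, the number of walks in $r_D$ is $0$, $m$, or $m+1$ according as $g=e$, $g\in D$, or $g\in D^{-1}$.

Suppose that $\langle\alpha,\beta\rangle=g\in C$. By Lemma~\ref{count}, there are $m$ walks in $s_e$. Any other walk has one arc of each kind. It is either $\alpha\to h\alpha\to\beta$ with $h\in D$ and $hg=e$, or $\alpha\to h^{-1}\beta\to\beta$ with $h\in D$ and $h^{-1}g=e$. There is no such walk if $g=e$. Otherwise there is exactly one, since exactly one of $g^{-1}$ and $g$ lies in $D$.

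In all cases the total is $q$ for $\beta=\alpha$, is $m$ for an arc, and is $m+1$ otherwise.
\end{proof}

\begin{prop}\label{autdsrg}
We have $\aut(\Gamma_1)=\aut(\Gamma_2)=G$, and $\Gamma_1$ is not isomorphic to $\Gamma_2$.
\end{prop}

\begin{proof}
Write $q=r^d$ with $r$ prime. By Eq.~\eqref{size}, $d$ is odd. Since $q\equiv 1\pmod p$, the number $r\equiv r^{d+1}$ is a nonzero square modulo $p$. The generator $x\mapsto x^r$ of $\aut(\F)$ therefore preserves $D_1$ and $D_2$. So $G\leq\aut(\Gamma_i)$ for both $i$ by Eq.~\eqref{action}.

Let $f$ be an isomorphism from $\Gamma_i$ to $\Gamma_j$. In either digraph, two distinct points are joined in both directions if and only if they are $s_e$-neighbors, and in exactly one direction if and only if they lie in one block. Hence $f$ preserves $s_e$ and permutes the blocks. As $m^2<q$ by Eq.~\eqref{size}, Proposition~\ref{rigid} gives $f\in G$. But then $\Gamma_j=f(\Gamma_i)=\Gamma_i$, so $j=i$.
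\end{proof}

Since $m=(q-1)/p$ and $2m+1=(p-1)/2$, Propositions~\ref{dsrg} and~\ref{autdsrg} together with Lemma~\ref{group} prove Theorem~\ref{main1}.

\section{Divisible design graphs}

Let $q$ and $n$ be as in Theorem~\ref{main2}, and let $D$ be an $(n,k,\lambda)$-difference set in $C$. The theorem follows from the next statement.

\begin{prop}\label{ddg}
The graph $(\Omega,s_D)$ is a DDG with parameters $(n(q+1),kq,\lambda q,k^2m,q+1,n)$, whose classes are the blocks.
\end{prop}

\begin{proof}
The relation $s_D$ is symmetric and irreflexive, and has valency $kq$. Sum the numbers from Lemma~\ref{count} over $g,h\in D$. For points in different blocks the sum is $k^2m$. For points $\alpha$ and $g'\alpha$ with $g'\neq e$ it is $\lambda q$, because $g^{-1}h=g'$ has $\lambda$ solutions in $D$.
\end{proof}

\section{Isomorphisms of arbitrary Tatra schemes}

In this section, we remove the condition $m^2<q$. The first half of the proof below is the proof of the Carlitz--McConnel theorem along the lines of~\cite{BL,Len,WZ}.

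\begin{lemm}\label{general}
Lemma~\ref{field}, and hence Proposition~\ref{rigid}, hold for all $n\geq 2$.
\end{lemm}

\begin{proof}
Let a permutation $\tau$ satisfy Eq.~\eqref{power} and fix $0$. As in the proof of Lemma~\ref{affine}, $\tau$ is given by a polynomial $P$ of degree at most $m$. In the same way, the identity
$$mX^{m-1}=\sum_{z\in\F}z^{q-2}(X-z)^m$$
shows that $x\mapsto\tau(x)^{m-1}$ is given by a polynomial $Q$ of degree at most $m$. The polynomial $PQ-cX^m$ vanishes on $\F$ and has degree at most $2m<q$. So $PQ=cX^m$, and $P=aX^j$ with $1\leq j\leq m$. Applying this to $x\mapsto\tau(x+1)-\tau(1)$, we see that $(X+1)^j-1$ is a monomial. Thus $(X+1)^j=X^j+1$, and $x\mapsto x^j$ is an automorphism of $\F$. Consequently, every permutation satisfying Eq.~\eqref{power} has the form $x\mapsto a'\sigma(x)+b'$ with $\sigma\in\aut(\F)$.

The proof of Lemma~\ref{field} used $m^2<q$ only to show that the conjugate $\tau$ of $x\mapsto ax+b$ by $\pi$ is affine. It suffices to show this when $a$ generates $\F^*$, because such maps generate the affine group. In that case $\tau$ has order $q-1$ and has a fixed point. So it is conjugate by a translation to $x\mapsto a'\sigma(x)$. Let $\sigma$ have order $k$ and fixed field of order $s$, so that $q=s^k$. The $k$th power of $x\mapsto a'\sigma(x)$ is multiplication by an element of the fixed field. Hence $s^k-1\leq k(s-1)$, which forces $k=1$.
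\end{proof}

Let $\iso(\mathcal{X})$ be the group of permutations of $\Omega$ that permute the relations of $\mathcal{X}$, and let $\aut(\mathcal{X})$ be the subgroup fixing each relation. For $n\geq 3$, the following statement is~\cite[Theorem~3.6]{MR}. The case $n=2$ is raised there as a question.

\begin{theo}\label{mainautiso}
Let $n\geq 2$. Then $\iso(\mathcal{X})$ consists of all the permutations $f_{T,\sigma}$, and $\aut(\mathcal{X})$ consists of those for which $\det T\in K$ and $\sigma$ acts trivially on $C$.
\end{theo}

\begin{proof}
Let $f\in\iso(\mathcal{X})$. Since $f$ preserves valencies, it preserves $r_C$ and takes $s_e$ to some $s_g$. Choose $T$ with $\ov{\det T}=g$. Then $f_{T,1}^{-1}f$ preserves $s_e$ and permutes the blocks, so it lies in $G$ by Lemma~\ref{general}. Thus $f$ has the required form. The remaining assertions follow from Eq.~\eqref{action}.
\end{proof}

\end{document}
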